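# A Short Proof of Asymptotic Normality for High-Dimensional Distance Correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distance correlation is widely used to test whether two random vectors are independent. Gao, Fan, Lv and Shao (2021) proved that its rescaled bias-corrected version is asymptotically normal under independence as the sample size and the dimensions grow, and they bounded the error of the approximation. We give a short proof of both results under the same hypotheses. It uses no martingales, no Hoeffding decomposition and no Rosenthal-type inequality. The bias correction is handled by the trace of a projection, and the leading term by differentiating its characteristic function once. Beyond elementary inequalities, only Esseen's smoothing inequality is needed. The argument also gives an explicit constant and improves the exponent in the error bound from $1/(3+2\tau)$ to $1/(2+2\tau)$. The versions with explicit moment conditions follow from one identity and the triangle inequality.

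## 1. Introduction

Tests of independence are often applied to vectors $X\in\mathbb R^p$ and $Y\in\mathbb R^q$ whose dimensions are not small relative to the sample size $n$. The distance correlation of Székely, Rizzo and Bakirov (2007) is a natural basis for such tests, since it vanishes exactly under independence. To calibrate the test without resampling, one needs its null distribution. Gao, Fan, Lv and Shao (2021), hereafter GFLS, obtained a central limit theorem and a rate of convergence with no prescribed relation between $n$, $p$ and $q$.

The leading term of the statistic is a degenerate U-statistic whose kernel changes with $n$. Several methods apply to such statistics. Hall (1984), de Jong (1987) and GFLS use martingale limit theory. Döbler and Peccati (2019) and Döbler (2023) combine exchangeable pairs with Hoeffding decompositions and assume fourth moments. Liu, Shao and Shi (2025) use exchangeable pairs to sharpen the rate for distance correlation itself. Huang, Liu, Duncan and Gandy (2023) expand the kernel in a series, apply Lindeberg replacement and then invoke Gaussian anti-concentration. Han and Shen (2021) use a second-order Poincaré inequality under a separable covariance model.

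Our contribution is a direct proof, based on two observations. First, the bias correction removes at most $n$ of the $\binom n2$ dimensions of an isotropic random vector, so its effect is measured by a trace. Second, once two observations are singled out, the main error in the differential equation for the characteristic function is a quadratic form in the kernel. The Cauchy–Schwarz inequality bounds this form by the quantity that GFLS assume to be small.

The closest work is that of GFLS, and our Theorems 1–4 are numbered to match theirs. The main result is Theorem 1, together with its quantitative form, Theorem 3. Table 1 compares the proofs.

**Table 1.** Ingredients of the two proofs.

| Task | GFLS | This paper |
|---|---|---|
| Bias correction | U-statistic of order four, kernel identities, Hoeffding decomposition (their Lemmas 2, 5, 6) | Trace of a projection |
| Denominator | Moment inequality for U-statistics (their Lemma 1) | Truncation and one variance |
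| Limit of the leading term | Conditional variances, Rosenthal and von Bahr–Esseen inequalities (their Lemmas 3, 4), martingale central limit theorem | One derivative of the characteristic function |
| Rate | Martingale bound of Haeusler (1988) | One fourth moment and Esseen's inequality |
| Explicit conditions | Termwise Taylor expansions (their Propositions 4–6, Lemmas 7–9) | One identity and the triangle inequality |

The general techniques are not ours. The differential equation method is due to Stein (1972) and, for characteristic functions, to Tikhomirov (1980). Götze and Tikhomirov (1999, 2002) gave related eigenvalue-based bounds for quadratic forms in independent variables. The inner-product structure of the bias correction comes from Székely and Rizzo (2014), and Zhang (2026) identifies the correction explicitly as a least-squares residual. Expanding a distance about its root mean square is also the starting point of Zhu, Zhang, Yao and Shao (2020) and of the moment bounds in GFLS.

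Section 2 recalls the definitions and earlier limit laws. Section 3 states the results, and Section 4 discusses their scope. Complete proofs are in Appendices A and B.

## 2. Distance correlation and its null distributions

### 2.1. Bias-corrected distance correlation

Let $(X_j,Y_j)$, $1\le j\le n$, be independent copies of $(X,Y)$, with $n\ge4$. We write $\|\cdot\|$ for the Euclidean norm and $\|\xi\|_r=(\mathbb E|\xi|^r)^{1/r}$. The double centering of a function $f$ of $(X_1,X_2)$ is
$$
\Pi f=f-\mathbb E[f\mid X_1]-\mathbb E[f\mid X_2]+\mathbb Ef .
$$
Put $d(X_1,X_2)=\Pi\|X_1-X_2\|$ and $\mathcal V(X)=\|d(X_1,X_2)\|_2$. Every quantity defined for $X$ is defined for $Y$ in the same way. We assume throughout that $\mathcal V(X)\mathcal V(Y)>0$, as is needed for the conditions below to make sense.

Let $\rho_{jk}=\|X_j-X_k\|$, and let a dot denote summation over an index. The $\mathcal U$-centered distances are
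$$
A^*_{jk}=\rho_{jk}-\frac{\rho_{j\cdot}+\rho_{k\cdot}}{n-2}+\frac{\rho_{\cdot\cdot}}{(n-1)(n-2)},\qquad j\ne k,
$$
and $B^*_{jk}$ is formed likewise from the $Y_j$. We regard $A^*$ and $B^*$ as vectors in $\mathbb R^N$, $N=\binom n2$, indexed by unordered pairs. The bias-corrected distance correlation is
$$
\mathcal R_n^*(X,Y)=\frac{\langle A^*,B^*\rangle}{\|A^*\|\,\|B^*\|},
$$
with the value $0$ when the denominator vanishes.

### 2.2. Earlier limit laws

Suppose that $X$ and $Y$ are independent. For fixed $p$ and $q$, the suitably scaled numerator converges to a weighted sum of centered chi-square variables (Huo and Székely, 2016). For fixed $n$ and growing dimensions, a studentized version has a $t$ limit under assumptions on the coordinates (Székely and Rizzo, 2013). Zhu et al. (2020) obtained a normal limit when $n$ grows slowly relative to both dimensions. The results below require no such ordering.

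## 3. Normal approximation in high dimensions

### 3.1. The rescaled statistic

From now on $X$ and $Y$ are independent, and their laws and dimensions may depend on $n$. The statistic of interest is
$$
T_n=\sqrt N\,\mathcal R_n^*(X,Y).
$$
Set $a_{jk}=d(X_j,X_k)/\mathcal V(X)$ and $b_{jk}=d(Y_j,Y_k)/\mathcal V(Y)$. For a constant $0<\tau\le1$, define
$$
G_X=\mathbb E[a_{12}a_{13}a_{24}a_{34}],\qquad G=G_XG_Y,\qquad
M=n^{-\tau}\,\mathbb E|a_{12}|^{2+2\tau}\,\mathbb E|b_{12}|^{2+2\tau}.
$$
Since $G_X=\mathbb E\{(\mathbb E[a_{12}a_{24}\mid X_1,X_4])^2\}$, the Cauchy–Schwarz inequality gives $0\le G_X\le1$.

### 3.2. Asymptotic distributions

**Theorem 1.** *Let $0<\tau\le1$ and $\mathbb E\|X\|^{2+2\tau}+\mathbb E\|Y\|^{2+2\tau}<\infty$. If $M\to0$ and $G\to0$ as $n\to\infty$, then $T_n$ converges in distribution to the standard normal law.*

These are exactly the two conditions in Theorem 1 of GFLS. To state conditions that are easier to check, translate the vectors so that $\mathbb EX=0$ and $\mathbb EY=0$, and put
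$$
\Sigma_x=\mathbb E[XX^T],\qquad B_X=2\,\mathbb E\|X\|^2,\qquad \sigma_x=\|X_1^TX_2\|_2,
$$
$$
L_x=\mathbb E\big|\|X\|^2-\mathbb E\|X\|^2\big|^{2+2\tau}+\mathbb E|X_1^TX_2|^{2+2\tau},\qquad
\kappa_x=\frac{B_X^{-2\tau}L_x}{\sigma_x^2},
$$
$$
E_x=\frac{\mathbb E[(X_1^T\Sigma_xX_2)^2]+B_X^{-2\tau}L_x^{(2+\tau)/(1+\tau)}}{\sigma_x^4},\qquad
\Lambda=\frac{n^{-\tau}L_xL_y}{(\sigma_x\sigma_y)^{2+2\tau}} .
$$
Jensen's inequality gives $L_x\ge\sigma_x^{2+2\tau}$, and hence $\kappa_x\le E_x$.

**Theorem 2.** *Let $0<\tau\le1/2$ and $\mathbb E\|X\|^{4+4\tau}+\mathbb E\|Y\|^{4+4\tau}<\infty$. Suppose that $\Lambda\to0$ and $E_y\to0$, and that either $E_x\to0$ or the law of $X$ is fixed. Then $T_n$ converges in distribution to the standard normal law. The same holds with $X$ and $Y$ interchanged.*

The second alternative is the case in which $p$ does not diverge. GFLS also hold the law of $X$ fixed in that case, since their constant depends on it.

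### 3.3. Rates of convergence

Let $\Phi$ be the standard normal distribution function.

**Theorem 3.** *Let $0<\tau\le1$ and $\mathbb E\|X\|^{2+2\tau}+\mathbb E\|Y\|^{2+2\tau}<\infty$. Then*
$$
\sup_{x\in\mathbb R}|\mathbb P(T_n\le x)-\Phi(x)|\le25\,\max\big\{G^{(1+\tau)/2},\,M\big\}^{1/(2+2\tau)} .
$$

Theorem 3 of GFLS gives the bound $C\{G^{(1+\tau)/2}+M\}^{1/(3+2\tau)}$. With $C=25$, that bound is trivial if the sum in braces exceeds one, and follows from ours otherwise. The same comparison applies to the next result.

**Theorem 4.** *Let $0<\tau\le1/2$ and $\mathbb E\|X\|^{4+4\tau}+\mathbb E\|Y\|^{4+4\tau}<\infty$. If $\kappa_x\le1/18$ and $\kappa_y\le1/18$, then, with an absolute constant $C$,*
$$
\sup_{x\in\mathbb R}|\mathbb P(T_n\le x)-\Phi(x)|\le C\max\big\{(E_xE_y)^{(1+\tau)/2},\,\Lambda\big\}^{1/(2+2\tau)} .
$$

## 4. Discussion

The proof of Theorems 1 and 3 uses only the symmetry and integrability of the Euclidean distance. It therefore applies to any two symmetric kernels with $2+2\tau$ moments, once the diagonal entries are set to zero.

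We do not claim that the rate is optimal. When $\tau=1$, exchangeable pairs give sharper bounds by longer arguments; see Döbler (2023) for the leading term and Liu, Shao and Shi (2025) for distance correlation. We have not compared our bound with the latter paper in detail, and we claim no priority for the exponent. The power analysis of GFLS concerns dependent $X$ and $Y$ and is not treated here.

## Appendix A. Proofs of main results

One truncation is used throughout. Let $\delta>0$, and suppose that a random variable $\xi$ satisfies
$$
\mathbb E\xi^2=1,\qquad \mathbb E|\xi|^{2+2\tau}\le n^\tau\delta^{2+2\tau}. \tag{A.1}
$$
Write $\xi^{\le}=\xi\mathbf 1\{|\xi|\le\delta\sqrt n\}$ and $\xi^>=\xi-\xi^{\le}$. Then
$$
\mathbb E(\xi^{\le})^4\le n\delta^4,\qquad \mathbb E(\xi^>)^2\le\delta^2,\qquad n^{-1}\le\delta^4. \tag{A.2}
$$
The first two bounds follow from $(\xi^{\le})^4\le(\delta\sqrt n)^{2-2\tau}|\xi|^{2+2\tau}$ and $(\xi^>)^2\le(\delta\sqrt n)^{-2\tau}|\xi|^{2+2\tau}$. For the third, Jensen's inequality gives $1\le n^\tau\delta^{2+2\tau}$, so $\delta^4\ge n^{-2\tau/(1+\tau)}\ge n^{-1}$.

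### A.1. Proof of Theorems 1 and 3

Theorem 3 implies Theorem 1, so we prove Theorem 3. Let $\delta=\max\{G^{1/4},M^{1/(2+2\tau)}\}$. The asserted bound is $25\delta$, and we may assume that $\delta\le1/25$.

By independence, $a_{12}b_{12}$ satisfies (A.1). So do $a_{12}$ and $b_{12}$, because each of the two moments in $M$ is at least one. Let $a=(a_{jk})$ and $b=(b_{jk})$, viewed as vectors in $\mathbb R^N$.

*Step 1: the leading term.* Put $Z_j=(X_j,Y_j)$ and $H_{jk}=a_{jk}b_{jk}$. Since $\mathbb E[a_{12}\mid X_1]=0$ and $X$ is independent of $Y$, we have $\mathbb E[H_{12}\mid Z_1]=0$ and $\mathbb E[H_{12}H_{13}H_{24}H_{34}]=G\le\delta^4$. Lemma 1 in Section B.1 therefore applies to $W=N^{-1/2}\langle a,b\rangle$ and gives
$$
\sup_x|\mathbb P(W\le x)-\Phi(x)|\le15\delta. \tag{A.3}
$$

*Step 2: the bias correction.* Call an array additive if it has the form $(c_j+c_k)_{j<k}$. Let $P$ be the orthogonal projection of $\mathbb R^N$ onto the additive arrays, so that $\operatorname{tr}P\le n$. The array $\rho-A^*$ is additive. Also, $A^*$ is orthogonal to every additive array, because its row sums vanish:
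$$
\sum_{k\ne j}A^*_{jk}=\rho_{j\cdot}-\frac{(n-2)\rho_{j\cdot}+\rho_{\cdot\cdot}}{n-2}+\frac{\rho_{\cdot\cdot}}{n-2}=0 .
$$
Thus $A^*=(I-P)\rho$. Since $\rho-\mathcal V(X)a$ is additive too, $A^*=\mathcal V(X)(I-P)a$, and likewise $B^*=\mathcal V(Y)(I-P)b$. Hence, whenever $D_XD_Y>0$,
$$
T_n=\frac{W-R}{\sqrt{D_XD_Y}},\qquad\text{where}\quad R=\frac{\langle a,Pb\rangle}{\sqrt N},\quad D_X=\frac{\|a\|^2-\|Pa\|^2}{N}. \tag{A.4}
$$
The coordinates of $a$ are orthonormal in $L^2$, since $\mathbb E[a_{12}\mid X_1]=0$. The same is true of $b$, which is independent of $a$. Therefore
$$
\mathbb ER^2=\frac{\mathbb E\|Pa\|^2}{N}=\frac{\operatorname{tr}P}{N}\le\frac2{n-1}\le3\delta^4. \tag{A.5}
$$

*Step 3: the denominator.* Split $\|a\|^2/N$, which has mean one, into the average of the $(a_{jk}^{\le})^2$ and the average of the $(a_{jk}^>)^2$. Each pair of indices meets $2n-3$ pairs, itself included, and terms from disjoint pairs are independent. By (A.2), the first average thus has variance at most $(2n-3)N^{-1}n\delta^4\le4\delta^4$. The second is nonnegative with mean at most $\delta^2$. Each average is therefore within $2\delta^2$ of its mean in $L^1$. With (A.5), this gives
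$$
\mathbb E|D_X-1|\le4\delta^2+3\delta^4,
$$
and the same bound holds for $D_Y$.

*Step 4: conclusion.* By Markov's inequality, $|R|$, $|D_X-1|$ and $|D_Y-1|$ are all at most $\delta$ outside an event of probability at most $3\delta^2+8\delta+6\delta^3\le9\delta$. With $h=\delta(1+|x|)$, (A.4) then yields
$$
\mathbb P(W\le x-h)-9\delta\le\mathbb P(T_n\le x)\le\mathbb P(W\le x+h)+9\delta .
$$
If $|y-x|\le h$, then $1+|y|\ge(1-\delta)(1+|x|)$. As $(1+|y|)\Phi'(y)\le2/3$ for all $y$, the mean value theorem gives $|\Phi(x\pm h)-\Phi(x)|\le\delta$. Together with (A.3), the total error is at most $15\delta+9\delta+\delta=25\delta$. ∎

### A.2. Proof of Theorems 2 and 4

If $\kappa_x,\kappa_y\le1/18$, Lemma 2 in Section B.2 gives
$$
G^{1/4}\le81(E_xE_y)^{1/4},\qquad M^{1/(2+2\tau)}\le48^2\Lambda^{1/(2+2\tau)} .
$$
Theorem 4 now follows from Theorem 3. Since $\kappa_x\le E_x$ and $\kappa_y\le E_y$, Theorem 4 implies Theorem 2 when $E_x$ and $E_y$ both tend to zero.

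If instead the law of $X$ is fixed, apply Lemma 2 to $Y$ alone. Using $G_X\le1$ and $L_x\ge\sigma_x^{2+2\tau}$, we obtain, for large $n$,
$$
G\le9^4E_y\to0,\qquad M\le48^{2+2\tau}\,\mathbb E|a_{12}|^{2+2\tau}\,\Lambda\to0 .
$$
Theorem 1 applies. ∎

## Appendix B. Two lemmas and their proofs

### B.1. Lemma 1 and its proof

We use Esseen's smoothing inequality (Feller, 1971, Section XVI.3). If $W$ has mean zero and characteristic function $\varphi$, then for every $T>0$,
$$
\sup_x|\mathbb P(W\le x)-\Phi(x)|\le\frac2\pi\int_0^T\frac{|\varphi(t)-e^{-t^2/2}|}{t}\,dt+\frac{24}{\pi\sqrt{2\pi}\,T}. \tag{B.1}
$$

**Lemma 1.** *Let $Z_1,\dots,Z_n$ be i.i.d., and let $H_{jk}=H(Z_j,Z_k)$ for a real symmetric kernel $H$. Suppose that $H_{12}$ satisfies (A.1), and that*
$$
\mathbb E[H_{12}\mid Z_1]=0,\qquad \mathbb E[H_{12}H_{13}H_{24}H_{34}]\le\delta^4 .
$$
*Then $W=N^{-1/2}\sum_{j<k}H_{jk}$ satisfies $\sup_x|\mathbb P(W\le x)-\Phi(x)|\le15\delta$.*

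*Proof.* We show that $\varphi(t)=\mathbb Ee^{itW}$ nearly solves $\varphi'(t)=-t\varphi(t)$. Let $t\ge0$.

*Step 1: separate two observations.* For $j=1,2$ and $0\le\theta\le1$, put
$$
U=\frac1{\sqrt N}\sum_{3\le k<l}H_{kl},\qquad S_j=\frac1{\sqrt N}\sum_{k\ge3}H_{jk},\qquad \Delta_\theta=S_1+S_2+\frac{\theta H_{12}}{\sqrt N},\qquad u_j=e^{itS_j}-1 .
$$
Then $W=U+\Delta_1$. The $H_{jk}$, $j<k$, are orthonormal, so
$$
\|S_j\|_2^2=\frac{n-2}N\le\frac2n,\qquad \|\Delta_\theta\|_2^2\le\frac4n .
$$
By symmetry, $\varphi'(t)=i\sqrt N\,\mathbb E[H_{12}e^{itW}]$. The fundamental theorem of calculus in $\theta$ gives
$$
e^{itW}=e^{itU}(1+u_1)(1+u_2)+\frac{itH_{12}}{\sqrt N}\int_0^1e^{it(U+\Delta_\theta)}\,d\theta .
$$
The variable $H_{12}$ is orthogonal to every bounded function of the sample that omits $Z_1$ or omits $Z_2$. Hence
$$
\varphi'(t)=i\sqrt N\,\mathbb E[e^{itU}H_{12}u_1u_2]-t\int_0^1\mathbb E\big[H_{12}^2e^{it(U+\Delta_\theta)}\big]\,d\theta. \tag{B.2}
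$$
Since $U$ is independent of $H_{12}$, we have $\mathbb E[H_{12}^2e^{itU}]=\mathbb Ee^{itU}$. The inequality $|e^{iy}-1|\le\min(2,|y|)$ and (A.2) now give
$$
\begin{aligned}
\big|\mathbb E[H_{12}^2e^{it(U+\Delta_\theta)}]-\varphi(t)\big|
&\le\mathbb E\big[H_{12}^2|e^{it\Delta_\theta}-1|\big]+t\|\Delta_1\|_2\\
&\le2\|H_{12}^>\|_2^2+t\|H_{12}^{\le}\|_4^2\|\Delta_\theta\|_2+t\|\Delta_1\|_2\le(2+4t)\delta^2 .
\end{aligned}
$$
For a square-integrable function $f$ of $Z_2,\dots,Z_n$, let $Kf=\mathbb E[H_{12}f\mid Z_1,Z_3,\dots,Z_n]$. Integrating out $Z_2$ shows that the first term of (B.2) has modulus at most $\sqrt N\|u_1\|_2\|Ku_2\|_2$. As $\sqrt N\|u_1\|_2\le t\sqrt n$, we conclude that
$$
|\varphi'(t)+t\varphi(t)|\le t\sqrt n\,\|Ku_2\|_2+(2t+4t^2)\delta^2. \tag{B.3}
$$

*Step 2: the operator $K$ is small.* Let $J(z,z')=\mathbb E[H(z,Z_1)H(z',Z_1)]$. The last hypothesis of the lemma says that $\|J(Z_2,Z_3)\|_2\le\delta^2$. If $f$ depends on $Z_2$ alone, the Cauchy–Schwarz inequality gives
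$$
\|Kf\|_2^2=\mathbb E\big[J(Z_2,Z_3)f(Z_2)\overline{f(Z_3)}\big]\le\delta^2\|f\|_2^2 .
$$
For general $f$, apply this bound with the values of $Z_3,\dots,Z_n$ held fixed, and then integrate. Thus
$$
\|Kf\|_2\le\delta\|f\|_2. \tag{B.4}
$$

This already suffices for the central limit theorem. Indeed $\sqrt n\|Ku_2\|_2\le\sqrt2\,t\delta$, so by (B.3) the derivative of $e^{t^2/2}\varphi(t)$ tends to zero locally uniformly as $\delta\to0$. The remaining two steps are needed only for the rate.

*Step 3: a second factor of $\delta$.* Let $t\le1/\delta$, and write $u_2=itS_2+v$. We have $KS_2=N^{-1/2}\sum_{k\ge3}J(Z_1,Z_k)$. Given $Z_1$, the summands are independent and centered, so $\sqrt n\|KS_2\|_2\le\sqrt2\,\delta^2$.

To bound $v$, write $S_2=V_1+V_2$, where
$$
V_1=\frac1{\sqrt N}\sum_{k\ge3}\big(H_{2k}^{\le}-\mathbb E[H_{2k}^{\le}\mid Z_2]\big)
$$
and $V_2$ is formed in the same way from the $H_{2k}^>$. Given $Z_2$, both are sums of i.i.d. centered variables. The fourth moment of a sum of $m$ such variables is at most $3m^2$ times that of one summand. Centering multiplies a fourth moment by at most $16$. Hence (A.2) gives
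$$
\mathbb EV_1^4\le3\Big(\frac2n\Big)^2\,16\,n\delta^4=\frac{192\,\delta^4}n,\qquad \mathbb EV_2^2\le\frac{2\delta^2}n .
$$
The function $y\mapsto e^{iy}-1-iy$ is $2$-Lipschitz and has modulus at most $y^2/2$. Thus $|v|\le t^2V_1^2/2+2t|V_2|$, and
$$
\sqrt n\,\|v\|_2\le7t^2\delta^2+3t\delta\le10t\delta .
$$
Applying (B.4) to $v$, we obtain $\sqrt n\|Ku_2\|_2\le\sqrt2\,t\delta^2+10t\delta^2\le12t\delta^2$.

*Step 4: integrate.* For $0\le t\le1/\delta$, (B.3) now gives $|\varphi'(t)+t\varphi(t)|\le(2+16t)t\delta^2$. Since $\varphi(0)=1$,
$$
|\varphi(t)-e^{-t^2/2}|\le(2+16t)\delta^2e^{-t^2/2}\int_0^tse^{s^2/2}\,ds=(2+16t)\delta^2(1-e^{-t^2/2})\le18t\delta^2,
$$
where we used $1-e^{-t^2/2}\le\min(1,t)$. Taking $T=1/\delta$ in (B.1) gives the bound $\{36/\pi+24/(\pi\sqrt{2\pi})\}\delta<15\delta$. ∎

### B.2. Lemma 2 and its proof

This lemma is needed only for Theorems 2 and 4. For a real symmetric square-integrable kernel $f$, write $f_{jk}=f(X_j,X_k)$ and
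$$
[f]=(\mathbb E[f_{12}f_{13}f_{24}f_{34}])^{1/4}.
$$
This is the Schatten $4$-norm of the integral operator with kernel $f$. It therefore satisfies the triangle inequality and is at most the Hilbert–Schmidt norm $\|f_{12}\|_2$ (Simon, 2005, Chapter 2).

**Lemma 2.** *Let $0<\tau\le1/2$, $\mathbb EX=0$, $\mathbb E\|X\|^{4+4\tau}<\infty$ and $\kappa_x\le1/18$. Then, with $s=2+2\tau$,*
$$
\|a_{12}\|_s\le48\,L_x^{1/s}/\sigma_x,\qquad G_X^{1/4}\le9E_x^{1/4}.
$$

*Proof.* Write $B=B_X$, $y=\|X_1-X_2\|/\sqrt B$ and $w=y^2-1$. With $\alpha_j=\|X_j\|^2-\mathbb E\|X\|^2$, we have $Bw=\alpha_1+\alpha_2-X_1^TX_2-X_1^TX_2$. Convexity and $s\le3$ give
$$
\mathbb E|Bw|^s\le2\cdot4^{s-1}L_x\le32L_x. \tag{B.5}
$$
Apply $\Pi$ to the identity $y=1+w/2-(y-1)^2/2$. Double centering annihilates constants and the $\alpha_j$, and it fixes $X_1^TX_2$. Therefore
$$
-\sqrt B\,d(X_1,X_2)=X_1^TX_2+r,\qquad r=\frac B2\,\Pi\{(y-1)^2\}. \tag{B.6}
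$$
Since $|w|=|y-1|(y+1)$ and $y\ge0$, we have $(y-1)^2\le\min(|w|,w^2)\le|w|^{1+\tau}$. As $\Pi$ is an orthogonal projection in $L^2$, (B.5) yields
$$
\|r\|_2^2\le\frac{B^2}4\,\mathbb E|w|^s\le8\kappa_x\sigma_x^2\le\frac49\sigma_x^2 .
$$
The triangle inequality in (B.6) now gives $\sqrt B\,\mathcal V(X)\ge\sigma_x/3$.

For the first assertion, note that $\Pi$ has norm at most $4$ on $L^s$. By the first bound in (B.5),
$$
\sqrt B\,\|d(X_1,X_2)\|_s\le4\|B(y-1)\|_s\le4\|Bw\|_s\le16L_x^{1/s}.
$$
Dividing by $\sqrt B\,\mathcal V(X)$ proves the assertion.

For the second, $[X_1^TX_2]^4=\mathbb E[(X_1^T\Sigma_xX_2)^2]\le\sigma_x^4E_x$, and $[r]^4\le64\kappa_x^2\sigma_x^4\le16\sigma_x^4E_x$. By (B.6),
$$
G_X^{1/4}\le\frac{[X_1^TX_2]+[r]}{\sqrt B\,\mathcal V(X)}\le9E_x^{1/4}. \qquad ∎
$$
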